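\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{The G\"odel Universe: The Cheapest Routes to the Past}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the least mean acceleration of a round trip in the G\"odel universe
which gains a prescribed amount of time into the past per unit of the
traveller's proper time. The infimum is taken over all timelike worldlines.
It follows that every closed timelike curve has mean acceleration greater than
$\sqrt2\,\omega$, where $\omega$ is the angular velocity of the universe, and
that a rocket with acceleration at most $A$ can reach every event if and only
if $A>\sqrt2\,\omega$. For travel into the past, worldlines of constant speed
and acceleration (WSAs) are optimal up to an explicit critical rate. Beyond it
they lose to free-fall arcs joined by kicks, and the least acceleration grows
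with the rate $R$ as $R\ln R$ instead of $R^2$.
\end{abstract}

\section{Introduction}

In the G\"odel universe \cite{Godel}, a traveller can leave a base-station
which moves with the cosmic dust and return to it before the departure. Free
fall will not do this \cite{Kundt,Nolan}, so a rocket is needed. Three numbers
describe such a round trip. The first is the time $T$ gained into the past,
i.e.\ the reading of the station's clock at departure minus its reading on
return. The second is the traveller's proper time $S$. The third is the total
acceleration $K=\int|a|\,ds$, which fixes the fuel bill: the ratio of the
rocket's initial and final masses is at least $e^K$ \cite{HN}. A closed
timelike curve (CTC) is a round trip with $T=0$.

Sahdev, Sundararaman and Modgil \cite{SSM}, building on Pfarr \cite{Pfarr},
computed these numbers for planar worldlines of constant speed and constant
magnitude of acceleration (WSAs). They showed that WSAs give access to the
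whole space-time, and found the acceleration at which a WSA of given speed
closes. Their analysis does not say whether some other worldline could make the
same trip with a weaker engine or with less fuel.

Work on general worldlines has concentrated on the value of $K$ for a CTC, a
subject which goes back to Chakrabarti, Geroch and Liang \cite{CGL}. Malament
\cite{Mal85} proved that $K\ge\ln(2+\sqrt5)$ and conjectured \cite{Mal84} that
a circle is optimal. Manchak \cite{Manchak} did better than the circle by
allowing a kink, and Nat\'ario \cite{Natario} gave a candidate for the optimum,
with $K\approx24.99$. None of these results limits the size of the
acceleration, since a given $K$ might be spread over a long proper time. The
bounds on $|a|$ known to us concern special curves. On G\"odel's circles, for
instance, $|a|$ exceeds $\sqrt2\,\omega$ and tends to this value as the radius
grows (see \cite[Sec.~II]{Nolan}).

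In this paper, we determine the trade-off between $K$, $S$ and $T$ for
arbitrary worldlines in the four-dimensional space-time. In units in which the
speed of light and $\sqrt2\,\omega$ equal $1$, we prove that for every real
\emph{rate} $R$,
\begin{equation}\label{main}
\inf\left\{K/S \,:\, \text{round trips with } T\ge RS\right\}=\Phi(R),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(R)=
\begin{cases}
0, & R\le-1,\\
\lambda_1(1+R), & -1\le R\le R_1,\\
1+R^2+\sqrt2\,R\sqrt{1+R^2}, & R_1\le R\le R_0,\\[2pt]
\displaystyle\sup_{\nu\ge0}\ \inf_{\chi,\alpha\,:\,\tau>0}
\left[R\,\frac{k+\nu\sigma}{\tau}-\nu\right], & R\ge R_0 .
\end{cases}
\end{equation}
Here $R_0\approx0.737$ is the positive root of $R^6+R^4+R^2=1$. The constant
$\lambda_1\approx0.917$ is the minimum over $R>-1$ of the third expression
divided by $1+R$, and it is attained at $R_1\approx-0.435$. Finally, $k$,
$\sigma$ and $\tau$ are the elementary functions of two parameters $\chi,\alpha$
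given in (\ref{hop}).

The third line of (\ref{Phi}) is the acceleration of a WSA. In this range,
therefore, no worldline improves on the WSAs. At $R=0$ we obtain a sharp
threshold acceleration for time travel. For $R>R_0$ every WSA is strictly
beaten, and $\Phi(R)\sim\frac2\pi(2+\sqrt2)R\ln R$ as $R\to\infty$.

Our method is the verification argument of optimal control: we exhibit a
function of the velocity whose rate of change bounds the cost from below. Its
gradient plays the part of Lawden's primer vector \cite{Lawden}, which
Henriques and Nat\'ario \cite{HN} carried over to general relativity. The use
of free-fall arcs and impulses in the G\"odel universe appears in
\cite{Natario}, where the primer supplies necessary conditions for an optimum.
Here we construct the function on all of velocity space, and so obtain a global
bound.

The paper is arranged as follows. In section \ref{sec:kin}, we reduce the
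motion to a flow on velocity space, describe two families of worldlines, and
build round trips from them. This gives the upper bound in (\ref{main}). In
section \ref{sec:lower}, we prove the matching lower bound. In section
\ref{sec:prop}, we derive (\ref{Phi}), the threshold and the behaviour at high
rates. Section \ref{sec:summary} is a summary.

\section{Kinematics - Velocity Space}\label{sec:kin}

In Kundt's coordinates \cite{Kundt}, with $y>0$ and in our units, the line
element is
\begin{equation}\label{metric}
ds^2=\left(dt+\sqrt2\,\frac{dx}{y}\right)^2-\frac{dx^2+dy^2}{y^2}-dz^2 .
\end{equation}
The dust moves along the lines of constant $(x,y,z)$, on which $t$ is proper
time. A \emph{round trip} is a future-directed timelike worldline which begins
and ends on the same dust line. We take its 4-velocity to be piecewise $C^1$ in
the proper time $s$. We allow finitely many jumps, or \emph{kicks}, each of
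which adds its rapidity to $K$. The initial and final velocities are arbitrary
and need not agree.

The orthonormal components of the 4-velocity are
\[
u=(\gamma,u_1,u_2,u_3)=
\left(\dot t+\sqrt2\,\frac{\dot x}{y},\ \frac{\dot x}{y},\
\frac{\dot y}{y},\ \dot z\right).
\]
They lie on the hyperboloid $\gamma^2=1+u_1^2+u_2^2+u_3^2$, a hyperbolic
3-space $\mathbb H$ in which distance is relative rapidity. Gradients on
$\mathbb H$ obey
\begin{equation}\label{grad}
\nabla u_i\cdot\nabla u_l=\delta_{il}+u_iu_l,\qquad
\nabla\gamma\cdot\nabla u_i=\gamma u_i,\qquad
|\nabla\gamma|^2=\gamma^2-1 .
\end{equation}
We write
\[
u_1=p\cos\theta,\quad u_2=p\sin\theta,\quad
p=\sinh\chi,\quad\Gamma=\cosh\chi .
\]
Thus $\gamma\ge\Gamma$, with equality for \emph{planar} velocities ($u_3=0$).
By (\ref{grad}), a function $F(\chi,\theta)$ has
$|\nabla F|^2=F_\chi^2+F_\theta^2/p^2$, whatever the value of $u_3$. In
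particular
\[
\rho=\arsinh u_2 ,
\]
the signed distance from the plane $u_2=0$, has $|\nabla\rho|=1$ and
$\rho_\theta=u_1/\cosh\rho$.

Put $\Omega=\sqrt2\,\gamma-u_1$, which is positive. Along a geodesic, the
momenta conjugate to $t$, $x$ and $z$ show that $\gamma$, $\Omega/y$ and $u_3$
are constant. Hence $\dot u_1=-\Omega u_2$, while the Euler-Lagrange equation
for $y$ gives $\dot u_2=\Omega u_1$. Free fall is therefore the flow of the
vector field $X=\Omega\,\partial_\theta$ on $\mathbb H$. A general worldline
obeys
\begin{equation}\label{eom}
\dot u=X(u)+a,\qquad \dot t=\gamma-\sqrt2\,u_1,
\end{equation}
where the length of $a$ in $\mathbb H$ is the proper acceleration. Conversely,
any path $u(s)$ in $\mathbb H$ integrates to a worldline. For a round trip,
\begin{equation}\label{T}
T=\int(\sqrt2\,u_1-\gamma)\,ds .
\end{equation}

\subsection{Cruises and Hops}

A \emph{cruise} is a worldline with constant $u=(\cosh\eta,\sinh\eta,0,0)$,
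$\eta\ge0$. It runs along a line of constant $y$, and is the critical escape
WSA ($D=1$) of \cite{SSM}. The value $\eta=0$ describes rest. On a cruise, $t$
decreases at the rate
\[
R=\sqrt2\sinh\eta-\cosh\eta ,
\]
which increases with $\eta$ from $-1$ to $\infty$. Since $\Omega^2=1+R^2$ and
$\sinh\eta=\Omega+\sqrt2R$, the acceleration $\Omega\sinh\eta$ equals
\begin{equation}\label{Ac}
A_c(R)=1+R^2+\sqrt2\,R\sqrt{1+R^2}.
\end{equation}
This too increases with $\eta$, its derivative being
$\sqrt2\cosh2\eta-\sinh2\eta$.

A \emph{hop} is a planar free fall at rapidity $\chi>0$ from $\theta=-\alpha$ to
$\theta=\alpha$, with $0<\alpha\le\pi/2$, followed by the kick which restores
the initial value of $u$. Because $u_2$ is odd along the arc, $y$ returns to its
initial value as well. A hop costs $2k$ in total acceleration, lasts for a
proper time $2\sigma$, and lowers $t$ by $2\tau$, where
\begin{equation}\label{hop}
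\begin{aligned}
k&=\arsinh(p\sin\alpha),\\
\sigma&=\int_0^\alpha\frac{d\theta}{\Omega}
=\frac{2}{\sqrt{1+\Gamma^2}}
\arctan\left(\sqrt{\frac{\sqrt2\,\Gamma+p}{\sqrt2\,\Gamma-p}}\,
\tan\frac\alpha2\right),\\
\tau&=\int_0^\alpha\frac{\sqrt2\,p\cos\theta-\Gamma}{\Omega}\,d\theta
=\Gamma\sigma-\sqrt2\,\alpha .
\end{aligned}
\end{equation}

Let $\mathcal P$ be the set of all points $(R,A_c(R))$, $R\ge-1$, and
$(\tau/\sigma,k/\sigma)$ in the plane of rate and mean acceleration. We
\emph{define} $\Phi$ to be the largest convex, non-decreasing function on the
real line whose graph passes on or below every point of $\mathcal P$.
Equivalently, $\Phi$ is the supremum of the lines $\lambda R+\mu$, with
$\lambda\ge0$, which do so. We call these lines \emph{admissible}. We shall
first prove (\ref{main}) with this definition, and then derive (\ref{Phi}).

\subsection{Closing the Trip}\label{sec:close}

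Cruises and chains of hops drift away in $x$, but the way home is short. Since
$X$ vanishes at rest, a slow move from rest to rest along an $x$-, $y$- or
$z$-line has as small an acceleration as we please. For a fixed bound on the
acceleration, a move of length $\ell$ takes a proper time $O(1+\ell)$.

Suppose now that we are at rest, that $x$ differs from its value at the
destination by $O(n)$, and that $\ln y$ and $z$ are bounded independently of
$n$. We go up to $y=n$, correct $x$ and $z$ there, and come down again. By
(\ref{metric}), this route has length $O(\ln n)$. It changes $S$, $K$ and $t$ by
$O(\ln n)$.

Let $(R',A')$ be a finite convex combination of points of $\mathcal P$. Start
from rest, and spend the corresponding fractions of a large proper time $n$ on
the corresponding cruises and chains of hops. Changing from one to the next, and
stopping at the end, costs $O(1)$. After the return just described we have a
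round trip with
\[
S=n+O(\ln n),\qquad T=R'n+O(\ln n),\qquad K=A'n+O(\ln n).
\]
The infimum in (\ref{main}) is thus at most
\[
\Psi(R)=\inf\{A' : (R',A')\text{ is in the convex hull of }\mathcal P,\ R'>R\}.
\]
The function $\Psi$ is finite, convex and non-decreasing. Being continuous, it
passes on or below every point of $\mathcal P$. Hence $\Psi\le\Phi$, which
proves the upper bound in (\ref{main}).\footnote{Kicks are not essential. Let
$u$ instead cross the geodesic segment of $\mathbb H$ between the two velocities
uniformly, in a proper time $\epsilon$. By symmetry $y$ is still restored after
each hop, and the three quantities in (\ref{hop}) change by $O(\epsilon)$.}

Note also how a cruise can be started and stopped. If $\eta$ varies with $s$,
then $|a|^2=\dot\eta^2+A_c^2$. By changing $\eta$ slowly, we can keep the
acceleration on the entire trip below any bound which exceeds its cruising
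value.

\section{The Lower Bound - Arbitrary Worldlines}\label{sec:lower}

To complete the proof of (\ref{main}), we must show that every round trip obeys
\begin{equation}\label{line}
K\ge\lambda T+\mu S
\end{equation}
for every admissible line. If $\lambda=0$, then $\mu\le0$ and there is nothing
to prove. We therefore fix an admissible line with $\lambda>0$, and set
\[
h(u)=\mu+\lambda(\sqrt2\,u_1-\gamma),\qquad
j(\chi,\theta)=
\frac{\mu+\lambda(\sqrt2\,p\cos\theta-\Gamma)}{\sqrt2\,\Gamma-p\cos\theta}.
\]
By (\ref{T}), the right side of (\ref{line}) is $\int h\,ds$. The bounded
function $j$ is the value of $h/\Omega$ at planar velocities. Admissibility
amounts to two conditions. The cruises, with $J=\sinh\eta$, give
\begin{equation}\label{C}
J(\sqrt2\,g-J)\ge\mu+\lambda(\sqrt2\,J-g)
\qquad(J\ge0,\ g=\sqrt{1+J^2}),
\end{equation}
and the hops give
\begin{equation}\label{H}
\rho(\chi,\alpha)\ge\int_0^\alpha j(\chi,\theta)\,d\theta
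\qquad(\chi>0,\ 0<\alpha\le\pi/2).
\end{equation}
Taking $J=0$ in (\ref{C}), we get $\mu\le\lambda$.

\subsection{Reduction to a Function of the Velocity}\label{sec:reduce}

Suppose that we have a locally Lipschitz function $W$ on $\mathbb H$, odd in
$u_2$, such that almost everywhere
\begin{equation}\label{W}
|\nabla W|\le1,\qquad XW\ge h .
\end{equation}
Then $W$ is 1-Lipschitz. Moreover, along any free-fall arc it increases by at
least $\int h\,ds$. This holds on almost every orbit of $X$ by Fubini's theorem,
and on every orbit by continuity.

On a general worldline, (\ref{eom}) shows that $u(s+\epsilon)$ lies at a
distance $\epsilon|a|+o(\epsilon)$ from the velocity which free fall would have
produced from $u(s)$. Hence $dW/ds\ge h-|a|$ for almost all $s$. At a kick, $W$
drops by no more than the rapidity of the kick. Integrating over a round trip,
we find
\begin{equation}\label{boundary}
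K\ge\lambda T+\mu S+W(u_{\rm initial})-W(u_{\rm final}).
\end{equation}

The end terms can be removed by symmetry. The G\"odel universe is invariant
under rotations about any dust line \cite{Godel}. A rotation through $\varphi$
about the base-station turns our trip into another with the same $K$, $S$ and
$T$, and shifts $\theta$ by $\varphi$ at both ends. Being odd in $u_2$, the
function $W$ has zero mean over $\theta$. Averaging (\ref{boundary}) over
$\varphi$ therefore gives (\ref{line}).

We shall construct $W$ on the half-space $u_2>0$ as the smaller of two
functions, $W_1$ and $W_2$.

\subsection{The Function $W_1$}\label{sec:W1}

We want a locally Lipschitz function $W_1(\chi,\theta)$ on $u_2>0$ such that
$0\le W_1\le\rho$, with $W_1=\rho$ for $u_1\le0$, and such that almost
everywhere in the quadrant $0<\theta<\pi/2$,
\begin{equation}\label{W1}
|\nabla W_1|\le1,\qquad \partial_\theta W_1\ge\max(0,j).
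\end{equation}
The second inequality gives $XW_1\ge h$ at planar velocities. It does so at all
other velocities in the quadrant as well. Indeed, at fixed $u_1$ and $u_2$, the
expression $\Omega\,\partial_\theta W_1-h$ increases with $\gamma$.

\paragraph{The case $\mu\ge0$.}
Here we take $W_1=\rho$. For a planar velocity in the quadrant, define $\eta>0$
by $u_1=\cosh\rho\sinh\eta$, so that $\Gamma=\cosh\rho\cosh\eta$. Then
\begin{equation}\label{fermi}
\Omega(\rho_\theta-j)=f(\eta)\cosh\rho-\mu,
\end{equation}
where $f(\eta)$ is the value of $A_c(R)-\lambda R$ on the cruise of rapidity
$\eta$. Condition (\ref{C}) says that $f\ge\mu$. The right side of (\ref{fermi})
is thus at least $\mu(\cosh\rho-1)\ge0$, and (\ref{W1}) holds. Integrating over
$\theta$, we also see that \emph{for $\mu\ge0$, condition (\ref{H}) follows from
(\ref{C})}.

\paragraph{The case $\mu<0$.}
Put $\nu=-\mu$. For $0<\theta\le\pi/2$ we define
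\begin{equation}\label{E}
W_1(\chi,\theta)=\min_{\chi'\ge\chi,\ \theta\le\alpha\le\pi/2}E,\qquad
E=\rho(\chi',\alpha)-\int_\theta^\alpha j(\chi',\vartheta)\,d\vartheta .
\end{equation}
The quantity $E$ is the net cost of falling freely up to the angle $\alpha$, at
a rapidity no smaller than the present one, and then kicking to the plane
$u_2=0$.

As $j$ is bounded and $\rho\to\infty$ with $\chi'$, the minimum is attained, and
the minimisers are locally bounded. Writing $\chi'=\chi+q_1$ and
$\alpha=\theta+q_2(\pi/2-\theta)$, we see that $W_1$ is locally the minimum of a
compact family of smooth functions. It is therefore locally Lipschitz. Clearly
$W_1\le\rho$, with equality at $\theta=\pi/2$, so $W_1$ joins on to $\rho$ there.

We need the derivatives of $j$. With $b=\lambda+\sqrt2\,j$ and
$c=\sqrt2\,\lambda+j$, the definition of $j$ reads
\begin{equation}\label{bc}
c\,p\cos\theta=b\,\Gamma+\nu .
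\end{equation}
Differentiating, and using the planar value of $\Omega$, we get
\begin{equation}\label{dj}
\Omega\,j_\theta=-c\,p\sin\theta,\qquad
\Omega\,j_\chi=\frac{b+\nu\Gamma}{p}.
\end{equation}
So wherever $j\ge0$, it decreases with $\theta$ and increases with $\chi$. The
numerator of $j$ decreases with $\theta$ in any case.

Consider first a point of the quadrant at which $W_1=\rho$. If $W_1$ is
differentiable there, then $\nabla W_1=\nabla\rho$, because $\rho-W_1$ has a
minimum. Also, $(\chi',\alpha)=(\chi,\theta)$ is a minimiser in (\ref{E}), so
that $\partial_\alpha E=\rho_\theta-j\ge0$. Since $\rho_\theta>0$, we have
(\ref{W1}).

Next consider a point at which $W_1<\rho$, and let $(\chi',\alpha)$ be a
minimiser. Then $\alpha>\theta$. Further, $\alpha\ne\pi/2$, because at $\pi/2$
we have $\partial_\alpha E=-j>0$. Hence
\begin{equation}\label{switch}
j(\chi',\alpha)=\rho_\theta(\chi',\alpha)>0 ,
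\end{equation}
and $j(\chi',\cdot)$ is positive and decreasing on $[0,\alpha]$. The hop
condition (\ref{H}) now gives
\begin{equation}\label{positive}
W_1(\chi,\theta)\ge\int_0^\theta j(\chi',\vartheta)\,d\vartheta
\ge\theta\,j(\chi',\theta)>0 .
\end{equation}
In particular, $W_1\ge0$ everywhere.

Suppose that $W_1$ is differentiable at this point. If we vary $\theta$ and keep
$(\chi',\alpha)$ fixed, $E$ touches $W_1$ from above. Therefore
\[
\partial_\theta W_1=j(\chi',\theta)\ge\max\big(0,j(\chi,\theta)\big),
\]
by the monotonicity in $\chi$ noted after (\ref{dj}). It remains to bound the
gradient.

If $\chi'>\chi$, the same minimiser is available at neighbouring values of
$\chi$, and so $\partial_\chi W_1=0$. From (\ref{positive}) and
$W_1<\rho\le u_2\le p\,\theta$, we obtain $|\nabla W_1|=j(\chi',\theta)/p<1$.

If $\chi'=\chi$, define on $\theta\le\vartheta\le\alpha$ the functions
\[
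Y(\vartheta)=\rho_\chi(\chi,\alpha)
-\int_\vartheta^\alpha j_\chi(\chi,\vartheta')\,d\vartheta',\qquad
Q(\vartheta)=Y(\vartheta)^2+\frac{j(\chi,\vartheta)^2}{p^2}.
\]
Varying $\chi'$ along with $\chi$, we find $\partial_\chi W_1=Y(\theta)$, and so
$|\nabla W_1|^2=Q(\theta)$. By (\ref{switch}), $Q(\alpha)=|\nabla\rho|^2=1$.
Minimality over $\chi'\ge\chi$ gives $Y(\theta)\ge0$, and since $Y'=j_\chi>0$ we
have $Y\ge0$ on the whole interval. By (\ref{dj}),
\begin{equation}\label{dQ}
\tfrac12\,\Omega\,p\,Q'=Y(b+\nu\Gamma)-j\,c\sin\vartheta .
\end{equation}

We claim that $Q'\ge0$ wherever $Q\ge1$. Both terms on the right of (\ref{dQ})
are non-negative, so we may compare their squares. At such a point
$Y^2\ge1-j^2/p^2$. Using (\ref{bc}) to eliminate $\sin\vartheta$, together with
the identity
\begin{equation}\label{id}
(b\Gamma+\nu)^2=(b+\nu\Gamma)^2+(b^2-\nu^2)p^2 ,
\end{equation}
we get
\begin{equation}\label{squares}
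Y^2(b+\nu\Gamma)^2-j^2c^2\sin^2\vartheta
\ge(b+\nu\Gamma)^2+(b^2-\nu^2)j^2-c^2j^2 .
\end{equation}
We now use the cruise condition (\ref{C}) twice. With $J=p$, it says that
$j(\chi,0)\le p$. Hence $j\le p$ on our interval, and
$g=\sqrt{1+j^2}\le\Gamma$. With $J=j$, it says that $cj\le bg+\nu$. By
(\ref{id}) with $(g,j)$ in place of $(\Gamma,p)$, this gives
\[
c^2j^2\le(b+\nu g)^2+(b^2-\nu^2)j^2 .
\]
The right side of (\ref{squares}) is therefore at least
$(b+\nu\Gamma)^2-(b+\nu g)^2\ge0$, which proves the claim.

If $Q(\theta)$ exceeded $1$, the claim would keep $Q$ above $1$ all the way to
$\alpha$, where it equals $1$. Thus $Q(\theta)\le1$, and (\ref{W1}) is proved.

\subsection{The Function $W_2$}

For $u_1<0$, the function $\rho$ may decrease too quickly along the flow. We
repair this with
\[
W_2=2\sqrt2\,\lambda\arctan\frac{u_2}{N},\qquad
N=\Omega+w,\qquad w=\sqrt{1+\gamma^2}.
\]
Since $\partial_\theta u_2=u_1$ and $\partial_\theta N=u_2$,
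\begin{equation}\label{dW2}
\partial_\theta W_2
=2\sqrt2\,\lambda\left[\frac{N(N+u_1)}{N^2+u_2^2}-1\right].
\end{equation}
Here $N+u_1>0$. Also
$u_2^2\le\gamma^2-1-u_1^2=\Omega(\Omega+2u_1)-w^2$, so that
$N^2\le N^2+u_2^2\le2\Omega(N+u_1)$. Inserting these bounds into (\ref{dW2}), we
obtain
\begin{equation}\label{two}
\sqrt2\,\lambda\,\frac{w-\Omega}{\Omega}\le\partial_\theta W_2
\le2\sqrt2\,\lambda\,\frac{u_1}{N}.
\end{equation}
The left inequality and $\sqrt2\,w\ge1+\gamma$ give, on all of $\mathbb H$,
\begin{equation}\label{XW2}
XW_2-h\ge\lambda(\sqrt2\,w-\gamma)-\mu\ge\lambda-\mu\ge0 .
\end{equation}

For the gradient, note that $\nabla N=m\nabla\gamma-\nabla u_1$ with
$m=\sqrt2+\gamma/w$, and that $m\gamma-u_1=N-1/w$. From (\ref{grad}),
\[
|\nabla N|^2=(N-1/w)^2+1-m^2,\qquad
\nabla N\cdot\nabla u_2=(N-1/w)\,u_2 .
\]
Since $m^2\ge2\ge1+w^{-2}$, it follows that
\[
|N\nabla u_2-u_2\nabla N|^2=N^2+u_2^2\,(1+w^{-2}-m^2)\le N^2 .
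\]
Using $\arctan Z\ge Z/(1+Z^2)$ for $Z\ge0$, we conclude that for $u_2>0$,
\begin{equation}\label{gradW2}
|\nabla W_2|\le\frac{2\sqrt2\,\lambda N}{N^2+u_2^2}\le\frac{W_2}{u_2}.
\end{equation}

\subsection{Assembling $W$}\label{sec:assemble}

On $u_2>0$, let $W=\min(W_1,W_2)$. At almost every point $u_1\ne0$, all three
functions are differentiable, and $\nabla W$ is the gradient of whichever
function attains the minimum. There are three possibilities.

\begin{enumerate}
\item $W=W_2$. Then $W_2\le W_1\le\rho\le u_2$, and (\ref{W}) follows from
(\ref{gradW2}) and (\ref{XW2}).

\item $W=W_1$ and $u_1>0$. This was dealt with in section \ref{sec:W1}.

\item $W=W_1=\rho$ and $u_1<0$. Then $|\nabla W|=1$. Moreover
$\rho\le W_2\le2\sqrt2\,\lambda u_2/N$, so that
\[
\frac{2\sqrt2\,\lambda}{N}\ge\frac{\rho}{\sinh\rho}\ge\frac1{\cosh\rho}.
\]
As $u_1<0$, the right inequality in (\ref{two}) gives
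$\partial_\theta W_2\le u_1/\cosh\rho=\rho_\theta$. Hence $XW\ge XW_2\ge h$.
\end{enumerate}

The half-space $u_2>0$ is convex, so $W$ is 1-Lipschitz on it. Since
$0\le W\le\rho$, it vanishes on the boundary, and its odd extension to
$\mathbb H$ is again 1-Lipschitz. The functions $\Omega$, $h$ and
$\partial_\theta W$ are even in $u_2$, so (\ref{W}) holds on both sides. This
proves (\ref{line}). For a round trip with $T\ge RS$, it gives
$K/S\ge\lambda R+\mu$, and the supremum over admissible lines completes the
proof of (\ref{main}).

\section{The Properties of the Optimal Trips}\label{sec:prop}

\subsection{The Cruising Range}

With $\xi=R/\sqrt{1+R^2}$, we have $A_c''=2+\sqrt2\,\xi(3-\xi^2)$. This
increases with $R$, and changes sign between $R=-1$ and $R=0$. The cruise curve
is thus concave at first and convex thereafter. The slope $A_c(R)/(1+R)$ of the
chord from the rest point $(-1,0)$ equals $1$ both as $R\to-1$ and at $R=0$. It
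has a single minimum, $\lambda_1$, at a point $R_1$ in between. The largest
convex, non-decreasing function below the cruises is therefore $0$ for $R\le-1$,
then $\lambda_1(1+R)$ up to $R_1$, and $A_c$ from there on.

The tangent to $A_c$ at $R\ge R_1$ has the intercept
\begin{equation}\label{intercept}
\mu(R)=A_c-RA_c'=1-R^2-\frac{\sqrt2\,R^3}{\sqrt{1+R^2}} .
\end{equation}
This is positive for $R_1\le R\le0$, decreases for $R>0$, and vanishes when
$R^6+R^4+R^2=1$, i.e.\ at $R_0$. We saw after (\ref{fermi}) that a line with
$\mu\ge0$ which lies below the cruises also lies below the hops. The tangents at
$R_1\le R\le R_0$ are thus admissible, and the first three lines of (\ref{Phi})
follow.

A cruise has constant acceleration. By the last remark of section
\ref{sec:close}, for $R_1\le R\le R_0$ the value $A_c(R)$ is therefore also the
infimum of the \emph{peak} acceleration over round trips with $T\ge RS$.

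The tangent at $R_0$ passes through the origin. It gives the sharp bound
$K\ge\lambda_0T$, with $\lambda_0=A_c(R_0)/R_0\approx3.85$, for a traveller who
does not mind how long the trip takes. The corresponding speed,
$\tanh\eta\approx0.9161$, already occurs in \cite{Natario}: it is the speed at
which the extremal circular arcs found there acquire an infinite radius.

For $R\ge R_0$, an admissible line with $\mu>0$ lies below $\lambda_0R$, so only
lines with $\mu=-\nu\le0$ matter. The cruises are limits of hops as
$\alpha\to0$, and hops with $\tau\le0$ put no restriction on such a line. The
largest admissible slope for a given $\nu$ is thus
$\inf_{\tau>0}(k+\nu\sigma)/\tau$. This is the last line of (\ref{Phi}).

\subsection{The Threshold for Time Travel}

The tangent at $R=0$ has $\lambda=\sqrt2$ and $\mu=1$. For this line,
(\ref{fermi}), (\ref{XW2}) and the three cases of section \ref{sec:assemble}
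give a little more than (\ref{W}), namely
\[
XW\ge h+e,\qquad e=\min(\cosh\rho,\sqrt2)-1 .
\]
The argument of section \ref{sec:reduce} then shows that $K-S-\sqrt2\,T$ is at
least the average of $\int e\,ds$ over the rotated trips.

This average vanishes only if $u_2\equiv0$, i.e.\ $y$ is constant, on every
rotated trip. But a point of the $xy$-plane other than the base is carried by
the rotations around a circle, on which $y$ varies. The trip would then have
constant $x$ and $y$, and hence $T<0$. Restoring $\omega$, we conclude that
\emph{every round trip with $T\ge0$ obeys}
\begin{equation}\label{strict}
K>\sqrt2\,\omega\,(S+\sqrt2\,T).
\end{equation}
In particular, the mean acceleration of every CTC, with or without a kink,
exceeds $\sqrt2\,\omega$. The constant is sharp, for the closed WSAs of
\cite{SSM} have the acceleration $\frac12v\omega(3-2v^2)/(1-v^2)$, which tends
to $\sqrt2\,\omega$ as their speed $v$ tends to $1/\sqrt2$.

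The same threshold decides which events can be reached at all. From (\ref{eom})
and (\ref{grad}),
\[
\dot t+X\!\left(\frac{u_2}{\gamma}\right)=\frac{1+u_2^2+u_3^2}{\gamma},\qquad
\left|\nabla\frac{u_2}{\gamma}\right|^2=\frac{\gamma^2-u_2^2}{\gamma^4}.
\]
Along any worldline without kicks, it follows that
\begin{equation}\label{clock}
\frac{d}{ds}\left(t+\frac{u_2}{\gamma}\right)\ge\frac{1-|a|}{\gamma}.
\end{equation}
It is known that $t$ itself increases along worldlines whose \emph{speed} stays
below $1/\sqrt2$ (see \cite{BS} and \cite[App.~E]{LL}). Inequality (\ref{clock})
is the counterpart for bounded acceleration and arbitrary speed. Since
$|u_2/\gamma|<1$, a traveller with $|a|\le1$ can never lower $t$ by as much as
$2$.

On the other hand, let $A>1$, and choose $R>0$ with $A_c(R)<A$. Starting from
rest at any event, cruise at this rate for a proper time $n$, stop, and proceed
to the dust line through the target event as in section \ref{sec:close}. All of
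this can be done with $|a|<A$, and it changes $t$ by $-Rn+O(\ln n)$. For large
$n$ we arrive early, and have only to wait. Thus \emph{a rocket with
acceleration at most $A$ can reach every event if and only if
$A>\sqrt2\,\omega$}. By (\ref{strict}), this is also the condition for it to
reach its own past.

\subsection{The Hopping Range}

We first check that no closed WSA improves on the cruise of the same rate
$R\ge0$. The WSAs of \cite{SSM} with $T\ge0$ have a diameter parameter $0<D<1$.
Put $D=2d/(1+d^2)$ with $0<d<1$. In our units, the formulae of \cite{SSM} for
the round-trip times and the acceleration become $R=\sqrt2\,p\,d-\gamma$ and
$A=p(\sqrt2\,\gamma-p/D)$, where $p=\sqrt{\gamma^2-1}$. Eliminating $d$, we get
\[
A=\frac{p}{2\sqrt2}\left[\gamma+R+\frac{2(1-R^2)}{\gamma+R}\right].
\]
At the cruising value of $\gamma$, which corresponds to $d=1$ and is at least
$\sqrt2$, this equals $A_c(R)$. It increases with $\gamma$ from there on, and
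$d<1$ requires a larger $\gamma$. Hence $A>A_c(R)$.

Now let $R>R_0$, and suppose that $\Phi(R)=A_c(R)$. A line supporting $\Phi$ at
$R$ is admissible and tangent to $A_c$, so it has $\mu<0$ by (\ref{intercept}).
Let $\chi$ be the rapidity of the cruise of rate $R$. The function $f$ in
(\ref{fermi}) then has its minimum value $\mu$ at $\eta=\chi$. At fixed $\chi$
we have $\tanh\eta=\tanh\chi\cos\theta$, so $f=\mu+O(\theta^4)$, and
\[
\Omega(\rho_\theta-j)=\tfrac12\,\mu\,p^2\theta^2+O(\theta^4).
\]
This is negative for small $\theta>0$, in contradiction with (\ref{H}).
Therefore \emph{$\Phi(R)<A_c(R)$ for every $R>R_0$}.

The saving becomes large at high rates. With $v=\tanh\chi$, the integrand of
$\tau$ in (\ref{hop}) satisfies
\[
\frac{\sqrt2\,v\cos\theta-1}{\sqrt2-v\cos\theta}
\le\frac{\sqrt2\cos\theta-1}{\sqrt2-\cos\theta}\le\cos\theta .
\]
The middle expression changes sign at $\pi/4$, and
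$\int_0^{\pi/4}d\theta/(\sqrt2-\cos\theta)=\pi/2$. Every hop thus has
$\tau\le\sin\alpha$ and
\[
\tau\le\tau_*=\int_0^{\pi/4}
\frac{\sqrt2\cos\theta-1}{\sqrt2-\cos\theta}\,d\theta
=\frac\pi4\,(2-\sqrt2).
\]
Its rate $R=\tau/\sigma$ is at most $\sqrt2\,p-\Gamma<p$. If $R>0$, the
concavity of $\arsinh$ now gives
\[
k\ge\arsinh(R\tau)\ge\frac{\tau}{\tau_*}\arsinh(R\tau_*).
\]
So the hops lie above the function $(R/\tau_*)\arsinh(\tau_*R)$. The cruises do
too, since $A_c\ge R^2$ for $R>0$. Extended by zero to $R\le0$, this function is
convex and non-decreasing, and we conclude that
\begin{equation}\label{log}
\Phi(R)\ge\frac{R}{\tau_*}\arsinh(\tau_*R)\qquad(R>0).
\end{equation}

This bound can be met asymptotically with an acceleration of constant magnitude
$A$. Starting from rest, thrust along the velocity in the $xy$-plane until
$\sinh\chi=\pi A/2$, and then against it until the rocket is at rest again. Thus
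$\dot\chi=\pm A$ and $\dot\theta=\Omega$. Choose the initial direction so that
$\theta=0$ at the midpoint. Then $\chi$ is even and $\theta$ is odd about the
midpoint, and $y$ is restored at the end.

Each half takes a proper time $A^{-1}\arsinh(\pi A/2)$. On the second half, use
the parameter $\ell=\int\gamma\,ds$, which runs from $0$ to $\pi/2$. We have
\[
\sinh\chi=A\left(\frac\pi2-\ell\right),\qquad
\frac{d\theta}{d\ell}=\sqrt2-v\cos\theta,\qquad
-\frac{dt}{d\ell}=\sqrt2\,v\cos\theta-1 .
\]
As $A\to\infty$, $v\to1$ boundedly for $\ell<\pi/2$. By Gronwall's inequality,
$\theta(\ell)$ tends uniformly to the solution with $v=1$, which ends at
$\theta=\pi/4$. The time gained on each half therefore tends to $\tau_*$.

Repeating this manoeuvre, and returning as in section \ref{sec:close}, we obtain
round trips with $|a|\le A$ whose rates approach $(\tau_*+o(1))A/\ln A$.
Together with (\ref{log}), this shows that the least mean acceleration and the
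least peak acceleration are both asymptotic to
\begin{equation}\label{asym}
\frac{R\ln R}{\tau_*}=\frac{2(2+\sqrt2)}{\pi}\,R\ln R\qquad(R\to\infty).
\end{equation}
The WSAs, by comparison, need at least $A_c(R)\sim(1+\sqrt2)R^2$.

\section{Summary}\label{sec:summary}

We have found the least mean acceleration of a round trip in the G\"odel
universe at every rate of travel, with no assumption on the shape of the
worldline. It is the lower convex envelope of the costs of two explicit
families, the cruises and the hops.

The WSAs of \cite{SSM} turn out to be optimal, for both mean and peak
acceleration, at all rates of travel into the past up to $R_0\approx0.737$.
Above this rate they use more fuel than is necessary, and at high rates the
least acceleration follows the law (\ref{asym}).

We have also shown that time travel has a sharp threshold. A rocket whose
acceleration, or even its mean acceleration, is at most $\sqrt2\,\omega$ cannot
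return to its own past, however long and however fast it flies. With any larger
acceleration, it can reach every event.

Two limitations should be noted. Our bounds hold for every round trip, but we
have shown them to be sharp only in the limit of long trips, so they do not give
the least $K$ for prescribed finite values of $S$ and $T$. And for $R>R_0$ we
have determined the least peak acceleration only asymptotically.

\end{document}
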